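\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}

\title{Doubling critical permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Call a permutation \emph{$k$-coverable} if it is a union of $k$ monotone
subsequences. W\"arn showed that a minimal permutation without this property
can be longer than $\binom{k+2}{2}$ for every $k \ge 3$, refuting a conjecture
of Barber, and that its length can reach $(k/6)^{2.46}$.

We give a short proof of this theorem, with $2^{k/2}$ in place of
$(k/6)^{2.46}$. The construction starts from the permutations $1$ and $1\,2$,
and repeatedly joins two copies of a permutation by a single increasing
sequence.
\end{abstract}

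\section{Introduction}

We regard a permutation $\pi$ of length $n$ as the sequence of its terms
$\pi(1), \ldots, \pi(n)$. A \emph{$k$-covering} of $\pi$ is a partition of its
terms into $k$ parts, possibly empty, each forming an increasing or a
decreasing subsequence. If there is one, $\pi$ is \emph{$k$-coverable}. If there
is none, but deleting any one term leaves a $k$-coverable sequence, then $\pi$
is \emph{$k$-critical}. Let $C(k)$ be the greatest length of a $k$-critical
permutation.

A conjecture of Barber (see \cite{warn}) amounts to the bound
$C(k) \le \binom{k+2}{2}$. W\"arn \cite{warn} proved that this fails for every
$k \ge 3$, and that $C(k) \ge (k/6)^{2.46}$ for every $k$. He asked whether the
true growth is polynomial or exponential. On the other side, $C(k)$ is finite by
a theorem of K\'ezdy, Snevily and Wang \cite{kezdy}, and work of Feder and Hell
\cite{feder} gives $C(k) \le k^{O(k^2)}$.

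The purpose of this note is to prove W\"arn's theorem more simply. We show that
\[
C(k) \ge \binom{k+2}{2} + 2 \quad (k \ge 3)
\qquad\text{and}\qquad
C(k) \ge 2^{k/2} > (k/6)^{2.46} \quad (k \ge 0).
\]
In particular, the growth is not polynomial. We know of no earlier
superpolynomial lower bound.

The exponent $2.46$ in \cite{warn} comes from a permutation of length $15$,
found by computer, whose criticality is stated without a written proof. Its
tensor powers are analysed using Dilworth's theorem, and a further argument
fills in the values of $k$ that these powers skip. We replace all of this by one
doubling step, Lemma \ref{double}, which needs only the pigeonhole principle and
has trivial base cases. For the first inequality, a direct induction takes the
place of the calculus of downsets developed in \cite{warn}.

Two short ingredients are kept from \cite{warn}: a padding argument, and an
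example of length $12$ that is needed only for $3 \le k \le 6$. We prove both in
full, so that no outside result is used.

Section 2 fixes notation and gives the padding argument. Section 3 proves the
first inequality. Section 4, which does not depend on Section 3, contains the
doubling step and the exponential bound. Section 5 records what remains open.

\section{Initial remarks}

We label each part of a covering as increasing or decreasing; a part with at
most one term may take either label. An \emph{$(r,s)$-covering} has $r$
increasing and $s$ decreasing parts. The terms \emph{$(r,s)$-coverable} and
\emph{$(r,s)$-critical} are defined as before.

For subsequences $X$ and $Y$ of a permutation, write $X \nearrow Y$ if every
term of $X$ is earlier and smaller than every term of $Y$. In that case no
decreasing subsequence meets both $X$ and $Y$, while an increasing subsequence
of $X$ followed by one of $Y$ is again increasing. Write $X \searrow Y$ if every
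term of $X$ is earlier and larger than every term of $Y$; the same remarks then
hold with the two directions exchanged. The direct sum $X \oplus Y$ of two
permutations consists of a copy of each, placed so that $X \nearrow Y$. In the
skew sum $X \ominus Y$ they are placed so that $X \searrow Y$.

The following padding argument, from \cite[Lemma 9]{warn}, allows us to fix the
number of parts of each kind.

\begin{lem}\label{pad}
If $\tau$ is $(r,s)$-critical of length $n$, then $C(r+s) \ge n$.
\end{lem}

\begin{proof}
Put $k = r+s$ and $\sigma = (L \oplus \tau) \ominus R$, where $L$ is the skew
sum of $r$ increasing blocks, $R$ is the direct sum of $s$ decreasing blocks,
and every block has length $k+1$.

In a $k$-covering of $\sigma$, every block has two terms in a common part, and
that part has the direction of the block. No increasing part meets two blocks of
$L$, and no decreasing part meets two blocks of $R$. So there are at least $r$
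increasing and at least $s$ decreasing parts, and hence exactly that many. This
is impossible, as $\tau$ is not $(r,s)$-coverable.

If a term of $\tau$ is deleted, the rest of $\tau$ has an $(r,s)$-covering.
Joining one block to each part extends it to the rest of $\sigma$. Hence a
minimal subsequence of $\sigma$ that is not $k$-coverable includes all $n$ terms
of $\tau$. It is ordered like a $k$-critical permutation.
\end{proof}

\section{A specific example}

For small $k$ we use W\"arn's permutation
\[
\pi_{12} = 10\ \ 5\ \ 1\ \ 7\ \ 11\ \ 4\ \ 9\ \ 2\ \ 6\ \ 12\ \ 8\ \ 3,
\]
and we follow \cite[Section 3]{warn} in checking it by symmetry.

\begin{lem}\label{twelve}
The permutation $\pi_{12}$ is $3$-critical and $(4,0)$-coverable.
\end{lem}

\begin{proof}
A $(4,0)$-covering is $(1,4,6,8)$, $(2,3)$, $(5,7,9)$, $(10,11,12)$.

The quarter turn $(i,j) \mapsto (j,13-i)$ preserves the set of points
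$(i,\pi_{12}(i))$. It exchanges increasing and decreasing subsequences, and it
permutes the terms in the cycles $(1\ 10\ 12\ 3)$, $(5\ 11\ 8\ 2)$ and
$(7\ 9\ 6\ 4)$. So we need only exclude $(0,3)$- and $(1,2)$-coverings, and
consider the deletion of $1$, $5$ and $7$.

The subsequence $1,4,6,8$ excludes a $(0,3)$-covering. An increasing part misses
a term from each of the pairs $(5,1) \nearrow (7,6) \nearrow (12,8)$, leaving an
increasing triple, so there is no $(1,2)$-covering either. The three deletions
are covered as follows.
\[
\begin{array}{c|lll}
\text{deleted term} & \multicolumn{3}{c}{\text{parts}} \\ \hline
1 & (5,6,12)   & (10,7,4,2) & (11,9,8,3) \\
5 & (1,4,6,12) & (10,7,2)   & (11,9,8,3) \\
7 & (1,4,6,12) & (10,5,2)   & (11,9,8,3)
\end{array}
\]
Thus $\pi_{12}$ is $3$-critical.
\end{proof}

To pass from $k$ to $k+1$ we add a monotone block, as in the first inequality of
\cite[Lemma 6]{warn}. It is enough to carry one extra covering through the
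induction.

\begin{cor}\label{small}
For every $k \ge 3$ there is a $k$-critical, $(k+1,0)$-coverable permutation of
length $\binom{k+2}{2}+2$. In particular, Barber's conjecture fails for every
such $k$.
\end{cor}

\begin{proof}
For $k=3$ take $\pi_{12}$. Given such a permutation $\pi$ for $k$, consider
$\pi \oplus D$, where $D$ is decreasing of length $k+2$. It has length
$\binom{k+3}{2}+2$, and it is $(k+2,0)$-coverable because both summands are.

In a $(k+1)$-covering of $\pi \oplus D$, some part would contain two terms of
$D$. That part would be decreasing and so would miss $\pi$, leaving only $k$
parts to cover $\pi$, which is impossible. If we delete a term of $\pi$, we can
cover the rest of $\pi$ by $k$ parts and use $D$ as one more. If we delete a
term of $D$, we can append its other $k+1$ terms to the $k+1$ increasing parts
of $\pi$, one to each. So $\pi \oplus D$ is $(k+1)$-critical.
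\end{proof}

\section{Doubling a critical permutation}

Call a permutation \emph{$(r,s)$-sharp} if it is $(r,s)$-critical and
$(r+1,0)$-coverable. This is the mirror image of the condition that W\"arn
imposes on the factors of his tensor products.

Our idea is to take two copies of a sharp permutation and make one spare
increasing part available to either copy, but not to both. The copy that
receives it needs no decreasing parts at all, while the other copy can be
covered only if it has lost a term. Iterating this gives a binary tree of
choices. The tree shape was suggested by an example in \cite[Section 6]{warn},
which concerns Boolean functions rather than permutations.

\begin{lem}\label{double}
If there is an $(r,s)$-sharp permutation of length $n$, then there is an
$(r+1,s+1)$-sharp permutation of length $2n+s+2$.
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
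\draw[gray] (-0.6,-0.4) rectangle (8.4,8.2);
\draw[fill=gray!20] (3,0) rectangle (5,2);
\node at (4,1) {$A$};
\draw[fill=gray!20] (6,3) rectangle (8,5);
\node at (7,4) {$B$};
\fill (0.4,2.5) circle (0.13);
\node[below] at (0.4,2.4) {$x$};
\foreach \t in {0,0.5,1,1.5} \fill (1+\t,5.5+\t) circle (0.13);
\node at (1.1,6.8) {$P$};
\fill (5.5,7.5) circle (0.13);
\node[right] at (5.6,7.5) {$y$};
\end{tikzpicture}
\caption{The permutation $\sigma = x\,P\,A\,y\,B$}
\label{fig}
\end{figure}

\begin{proof}
Let $A$ and $B$ be copies of the given permutation, let $P$ be an increasing
sequence of length $s$ (empty if $s=0$), and let $x$ and $y$ be single terms.
Form the permutation
\[
\sigma = x\,P\,A\,y\,B, \qquad\text{with values ordered as}\qquad
A < x < B < P < y;
\]
see Figure \ref{fig}. Then $xPy$ is increasing of length $s+2$, and
\[
A \nearrow B, \qquad A \nearrow y, \qquad x \nearrow B, \qquad
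xP \searrow A, \qquad Py \searrow B.
\]
Since $A \nearrow B$, we can cover $A$ and $B$ together by $r+1$ increasing
parts. Adding the part $xPy$ shows that $\sigma$ is $(r+2,0)$-coverable.

Next, suppose that $\sigma$ has an $(r+1,s+1)$-covering. An increasing part that
meets $xP$ misses $A$, leaving at most $r$ increasing parts for $A$. As $A$ is
not $(r,s)$-coverable, this gives the first statement below. The second follows
in the same way.
\begin{enumerate}
\item[(a)] If an increasing part meets $xP$, then all $s+1$ decreasing parts
meet $A$.
\item[(b)] If an increasing part meets $Py$, then all $s+1$ decreasing parts
meet $B$.
\end{enumerate}
The decreasing parts cover at most $s+1$ terms of $xPy$, so at least one of (a)
and (b) applies. If (a) applies, then no decreasing part contains $y$, because
$A \nearrow y$; so (b) applies too. If (b) applies, then no decreasing part
contains $x$, because $x \nearrow B$; so (a) applies too. Thus a decreasing part
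meets both $A$ and $B$, contradicting $A \nearrow B$.

Finally, we find an $(r+1,s+1)$-covering after the deletion of any term $z$.

If $z$ lies in $xPy$, use the other $s+1$ terms of $xPy$ as one-term decreasing
parts, and cover $A$ and $B$ by $r+1$ increasing parts.

If $z$ lies in $A$, take an $(r,s)$-covering of $A - z$ and an
$(r+1,0)$-covering of $B$. Join the $r$ increasing parts of $A-z$ to $r$ of the
parts of $B$, and join $x$ to the remaining part of $B$. Put one term of $P$ in
front of each of the $s$ decreasing parts. Only $y$ is left, and it forms the
last decreasing part.

If $z$ lies in $B$, do the same with $A$ and $B$ exchanged and with $x$ and $y$
exchanged. This time $y$ is joined to the spare increasing part of $A$, and $x$
forms the last decreasing part.
\end{proof}

For example, doubling the permutation $1$ gives $2\ 1\ 4\ 3$, and doubling again
gives the $(2,2)$-sharp permutation $5\ 10\ 2\ 1\ 4\ 3\ 11\ 7\ 6\ 9\ 8$.

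\begin{cor}\label{main}
For every $k \ge 0$ we have $C(k) \ge 2^{k/2} > (k/6)^{2.46}$. Hence some
permutation fails to be $k$-coverable although all its subsequences of length
less than $2^{k/2}$, and in particular those of length at most $(k/6)^{2.46}$,
are $k$-coverable.
\end{cor}

\begin{proof}
The permutation $\tau_0 = 1$ is $(0,0)$-sharp, and $\tau_1 = 1\,2$ is
$(0,1)$-sharp. Obtain $\tau_{k+2}$ from $\tau_k$ by Lemma \ref{double}. By
induction, $\tau_k$ is $(\lfloor k/2 \rfloor, \lceil k/2 \rceil)$-sharp and has
length at least $2^{k/2}$. Lemma \ref{pad} now gives $C(k) \ge 2^{k/2}$. With
$t = k/6$, we have $2^{k/2} = (2^t)^3 \ge (2^t)^{2.46} > t^{2.46}$.
\end{proof}

Corollaries \ref{small} and \ref{main} together prove W\"arn's theorem.

We remark that his two other explicit lower bounds on $C(k)$
\cite[Corollaries 7 and 10]{warn} also follow. The first is
$C(k) > 1.07\binom{k+2}{2}$ for $k \ge 3$. For $k \le 6$ this is implied by
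Corollary \ref{small}, since $0.07 \cdot 28 < 2$. The lengths of
$\tau_0, \ldots, \tau_8$ are $1, 2, 4, 7, 11, 18, 26, 41, 57$, and we have
$41 > 1.07 \cdot 36$ and $57 > 1.07 \cdot 45$. For $k \ge 7$, raising $k$ by two
more than doubles the length of $\tau_k$ and less than doubles $\binom{k+2}{2}$.
So doubling alone gives the bound for all $k \ge 7$. The second is
$C(2 \cdot 3^m - 2) \ge 15^m$. This is trivial for $m=0$ and follows from
Corollary \ref{small} for $m=1$. For $m \ge 2$ it follows from Corollary
\ref{main}, since then $3^m - 1 \ge 4m$.

\section{Open questions}

We now know that $2^{k/2} \le C(k) \le k^{O(k^2)}$, and the natural remaining
question is whether $C(k) \le c^k$ for some constant $c$. We see no reason to
expect the base $\sqrt2$ to be best possible. Doubling is already wasteful for
$(r,s) = (2,2)$, where it gives length $11$ and W\"arn's computer search gives
length $15$.

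\begin{thebibliography}{9}

\bibitem{feder}
T.~Feder and P.~Hell, Matrix partitions of perfect graphs,
\emph{Discrete Math.} \textbf{306} (2006), 2450--2460.

\bibitem{kezdy}
A.~E.~K\'ezdy, H.~S.~Snevily and C.~Wang, Partitioning permutations into
increasing and decreasing subsequences,
\emph{J. Combin. Theory Ser. A} \textbf{73} (1996), 353--359.

\bibitem{warn}
D.~W\"arn, Partitioning permutations into monotone subsequences,
\emph{Electron. J. Combin.} \textbf{28}(3) (2021), \#P3.55.
Statement numbers refer to arXiv:2102.10328.

\end{thebibliography}

\end{document}
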